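# A pigeonhole proof of the Barber–Hindman–Leader theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barber, Hindman and Leader found infinite partition regular systems of linear equations in which a variable has unbounded coefficients, and a system that is partition regular over $\mathbb Q$ but not over $\mathbb N$. The known proofs combine density and the stabilisation of iterated sumsets with Rado's theorem or the theory of central sets. We give one short proof for all three of their systems, with arbitrary coefficients, using only the pigeonhole principle.

## 1. Introduction

A system of homogeneous linear equations is *partition regular* over a set $X$ of numbers if every finite colouring of $X\setminus\{0\}$ admits a monochromatic solution. Given coefficients $c_1,c_2,\dots$, consider the two infinite systems

$$x_{n,1}+\dots+x_{n,n}+c_ny=z_{n,1}+\dots+z_{n,n}\qquad(n=1,2,\dots),\tag{S}$$

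$$x_{n,1}+\dots+x_{n,n}+c_ny=z_n\qquad(n=1,2,\dots).\tag{T}$$

As in [1], different variables may take the same value.

**Theorem.** *Let $R$ be a subring of $\mathbb Q$ containing $1$, and let $c_1,c_2,\ldots\in R$. Whenever the positive elements of $R$ are finitely coloured, some colour class contains a solution of* (S) *and a solution of* (T).

This contains the main results of Barber, Hindman and Leader [1], which answered two questions from [7].

* Take $R=\mathbb Z$. Then (S) and (T) are partition regular over $\mathbb N$ for every integer sequence $(c_n)$. For $c_n=2^n$ they are Systems $\mathcal A$ and $\mathcal C$ of [1, Theorems 9 and 15].
* Take $R=\mathbb Z[1/2]$ and $c_n=2^{-n}$. Then (S) is System $\mathcal B$ of [1, Theorem 12]. It is partition regular over the dyadic rationals, hence over $\mathbb Q$. It has no solution in $\mathbb N$, since $y$ would be divisible by every power of $2$.

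### Previous proofs

The proof in [1] first shows that, for a set $A$ of positive upper density, the iterated sumsets of $A-A$ stabilise at a subgroup. This extends a result of Stewart and Tijdeman, and deals with all but finitely many equations. The remaining equations are solved by Rado's theorem [8] and compactness. A counting lemma forces that solution into a dense colour class. System $\mathcal B$ needs a second notion of density. System $\mathcal C$ needs two more sumset lemmas and an induction on the number of colours. Barber [2] applies the same method to a related system.

Barber, Hindman, Leader and Strauss [3, 4] later treated systems of type (T) uniformly over a class of rings that includes all subrings of $\mathbb Q$. Their final deduction is short. However, it rests on the same sumset lemmas, on a density for abelian groups, and on the theorem that central sets contain solutions of finite partition regular systems. Their method also gives solutions in every central set and, omitting the first equation, solutions with distinct values. Those refinements are not part of the theorem of [1], and we do not reprove them. I know of no other proofs.

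### What is new

The contribution is the proof, which is self-contained and makes two simplifications.

1. **No sumset stabilisation or density.** We need only that every $g\in R$ has one of $g,2g,\dots,kg$ in $A-A$. Then $k!\,g$ is a sum of at most $k!$ copies of a single difference.
2. **No Ramsey-type theorem.** The finitely many remaining equations are solved by one further application of the pigeonhole principle. The theorems of Rado, van der Waerden and Ramsey are not used, nor are compactness or ultrafilters.

Both steps come from one observation, (2) below. Each system is then solved by an explicit identity, and the argument is the same for the integers and for the rationals.

The ingredients have familiar sources. The division into early and late equations, with $y$ chosen suitably divisible, is from [1]. So is the idea, for (T), of translating $A$ so that it contains $0$. Passing to a minimal thick union of colour classes is a standard way to prove Brown's lemma [5]. Comparing the colour patterns of blocks is familiar from proofs of van der Waerden's theorem. Finding a return time inside a difference set is the Poincaré recurrence argument (see [6]). A pigeonhole argument on the multiples of an element appears in [3, Lemma 3.7], where it is applied to the stabilised subgroup.

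## 2. The lemma

Write $A-A=\{a-b:a,b\in A\}$ and $mR=\{mg:g\in R\}$. For a positive integer $m$, there are at most $m$ residue classes modulo $mR$. Indeed, any $m+1$ elements of $R\subseteq\mathbb Q$ generate a cyclic subgroup of $R$, so two of them are congruent.

**Lemma.** *Let the positive elements of $R$ be finitely coloured. There is a positive integer $k$ such that, for every finite $C\subseteq R$, some colour class $A$ has both of the following properties.*

(a) *For every $g\in R$ there is $j\in\{1,\dots,k\}$ with $jg\in A-A$.*

(b) *There is $y\in A\cap k!R$ with $cy\in A-A$ for all $c\in C$.*

**Proof.** Call a subset of $R$ *thick* if it contains a translate of every finite subset of $R$. The set of positive elements is thick, so we can choose a minimal thick union $U=A_1\cup\dots\cup A_r$ of nonempty colour classes. By minimality, for each $i$ there is a finite set $F_i\subseteq R$ with no translate inside $U\setminus A_i$. Put $F=F_1\cup\dots\cup F_r$. Then

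$$\text{every translate of $F$ inside $U$ meets each of }A_1,\dots,A_r.\tag{1}$$

The *pattern* of a translate $s+F\subseteq U$ is the function sending $f\in F$ to the colour of $s+f$. There are at most $k:=r^{|F|}$ patterns. We observe that

$$\text{if $s+F,\ s'+F\subseteq U$ have the same pattern, then $s'-s\in A_i-A_i$ for every $i$.}\tag{2}$$

Indeed, by (1) some $s+f$ lies in $A_i$, and then so does $s'+f$.

*Every $A_i$ satisfies* (a). Let $g\in R$. Since $U$ is thick, there is $t\in R$ such that the $k+1$ sets

$$t+F,\quad t+g+F,\quad\dots,\quad t+kg+F$$

all lie in $U$. Two of them have the same pattern, and (2) gives (a).

*Some $A_i$ satisfies* (b). Fix an integer $N>k!\,k^{|C|}$. Choose $u_1,\dots,u_N\in R$ in turn so that

$$u_j+\{-u_1,\dots,-u_{j-1}\}\subseteq U\qquad\text{for each } j,$$

which is possible because $U$ is thick. By thickness again, choose $t\in R$ such that $t+cu_j+F\subseteq U$ for all $c\in C$ and $j\le N$.

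Label each index $j$ with the residue of $u_j$ modulo $k!R$ and with the pattern of $t+cu_j+F$ for each $c\in C$. There are fewer than $N$ labels, so two indices $h<j$ have the same label. Put $y=u_j-u_h$. Then $y\in U\cap k!R$. By (2), $cy\in A_i-A_i$ for every $c\in C$ and every $i$. Take $A$ to be the class $A_i$ that contains $y$. ∎

## 3. Proof of the theorem

Take $k$ from the lemma, and put $M=k!$ and $d_n=c_n+n-1$. Apply the lemma with

$$C=\{c_n,\,d_n:1\le n\le kM\}$$

to obtain $A$ and $y$. For every $c\in R$ we can write

$$cy=q(a-b)\qquad\text{with $a,b\in A$ and an integer $1\le q\le M$.}\tag{3}$$

To see this, apply (a) to $g=cy/M\in R$ and put $q=M/j$.

The equations share only the variable $y$, so we may now solve them one at a time.

**System (S).** For each $n$ we have $c_ny=q(a-b)$ with $a,b\in A$ and $1\le q\le n$. This follows from (b), with $q=1$, when $n\le kM$, and from (3) when $n>kM$. Hence

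$$nb+c_ny=qa+(n-q)b.$$

Both $nb$ and $qa+(n-q)b$ are sums of exactly $n$ elements of $A$, so this solves the $n$th equation.

**System (T).** If $n\le kM$, then (b) gives $x,z\in A$ with $d_ny=z-x$. That is,

$$\bigl[x+(n-1)y\bigr]+c_ny=z,$$

and the bracket is a sum of $n$ elements of $A$.

If $n>kM$, use (3) to write $d_ny=q(a-b)$. Then apply (a) to $g=q(a-y)$, obtaining $1\le j\le k$ and $x,z\in A$ with $jq(a-y)=z-x$. Since $(n-1)y+c_ny=q(a-b)$, we have

$$\bigl[x+qb+(j-1)q\,a+(n-1-jq)\,y\bigr]+c_ny\;=\;x+jq(a-y)\;=\;z.$$

The coefficients of $x,b,a,y$ in the bracket are nonnegative integers, because $jq\le kM\le n-1$. They add up to $n$. So the bracket is a sum of exactly $n$ elements of $A$, and this solves the $n$th equation. ∎

## 4. Further consequences

**Dense colour classes.** The proof uses only that the coloured set is thick, so the theorem holds for finite colourings of any thick subset of $R$. This recovers the remark in [1] that, over $\mathbb N$, the solution can be found in a class of positive upper density. Indeed, the union of those classes has a complement of density zero in $\mathbb N$. It therefore contains arbitrarily long intervals and is thick.

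**Image partition regularity.** By the theorem for (T), every finite colouring of $\mathbb N$ admits values for which all the expressions
$$y,\qquad x_{n,i},\qquad x_{n,1}+\dots+x_{n,n}+2^ny$$
have the same colour. This is impossible in $(-\delta,\delta)\setminus\{0\}$ coloured by sign, since the last expression would have absolute value greater than $2^n|y|$ for every $n$. This is the remaining result of [1], Theorem 16, deduced as it is there.

**Separating subrings.** The subrings of $\mathbb Q$ are obtained from $\mathbb Z$ by inverting sets of primes. So if $R\not\subseteq R'$ are two such rings, there is a prime $p$ with $1/p\in R\setminus R'$. With $c_n=p^{-n}$, both (S) and (T) are partition regular over $R$, but neither has a solution in $R'$ with $y\ne0$. Thus some system is partition regular over $R$ but not over $R'$. This separation, proved in [4] using central sets, also needs only the pigeonhole principle.
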